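\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\cl}{{\rm cl}}
\newcommand{\si}{{\rm si}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\title[The Excluded Minors of Spike Minors: A Short Proof]{A Short Proof of the Excluded-Minor Characterisation of Spike Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bastida et al.\ (2025) determined the excluded minors for the class of minors of spikes, answering a question of Mayhew et al.\ (2021). We give a short proof of their theorem.
\end{abstract}

\maketitle

\section{Introduction}

Spikes are a standard source of bad behaviour in matroid theory. They show that binary matroids are hard to recognise with an oracle~\cite{sey81}, and that $3$-connected matroids can have arbitrarily many inequivalent representations over a fixed finite field~\cite{ox96}. Mayhew et al.~\cite{may21} proved that, for each $k\ge 5$, the minors of spikes with at most $k$ circuit-hyperplanes form a class with infinitely many excluded minors. They asked for a proof that only finitely many remain when the bound is dropped, and for a list of them~\cite[Problem~3.11]{may21}. Bastida et al.~\cite{bas25} supplied both. The purpose of this paper is to give a simpler proof of their result, which we now state.

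Write $2U_{r,n}$ for the matroid obtained from $U_{r,n}$ by doubling every element, that is, by adding one element in parallel to each. We write $\{2\}$-$U_{r,n}$, $\{2,2\}$-$U_{r,n}$, or $\{2,2,2\}$-$U_{r,n}$ if only one, two, or three elements are doubled. For $r\ge 3$, a {\em rank-$r$ tipped spike} is a simple matroid $\Phi$ with an element $t$, its {\em tip}, such that $\Phi/t\cong 2U_{r-1,r}$. The $r$ parallel pairs of $\Phi/t$ are the {\em legs}. This is the usual definition in compact form: each leg forms a triangle with $t$, and any $k$ legs, where $1\le k<r$, together have rank $k+1$. The matroid $\Phi\backslash t$ is a {\em tipless spike}. Let $\cS$ be the class of minors of spikes, tipped or tipless.

Let $P_7$ be the rank-$3$ tipped spike in which the triangles avoiding the tip are two disjoint sets. Relaxing one triangle through the tip gives $P_7^-$, and relaxing two gives $P_7^=$. The matroid $P_8$ is represented over $GF(3)$ by
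$$
\left[\begin{array}{rrrrrrrr}
1&0&0&0&0&1&1&-1\\
0&1&0&0&1&0&1&1\\
0&0&1&0&1&1&0&1\\
0&0&0&1&-1&1&1&0
\end{array}\right].
$$

\begin{theorem}[Bastida et al.~\cite{bas25}]
\label{main}
A matroid $M$ belongs to $\cS$ if and only if none of the following is isomorphic to a minor of $M$ or of $M^*$:
\begin{enumerate}[{\rm (i)}]
\item $U_{1,5}\oplus U_{0,2}$,
\item $U_{2,4}\oplus U_{0,1}$,\, $U_{1,3}\oplus U_{1,1}\oplus U_{0,1}$,\, $U_{1,3}\oplus U_{1,3}$,\, $U_{2,6}$,\, $\{2,2\}$-$U_{2,5}$,\, $\{2,2,2\}$-$U_{2,4}$,
\item $\{2\}$-$U_{2,3}\oplus U_{1,2}$,\, $P_7^-$,\, $P_7^=$, and
\item $P_8$.
\end{enumerate}
\end{theorem}

Our proof saves work over that of~\cite{bas25} in two places. First, loops and parallel elements are dealt with once for all ranks above two, by contracting a prospective tip. A minimal counterexample $M$ is then quickly seen to have the property that every single-element contraction of $M$ and of $M^*$ is a tipped spike. Second, we determine the matroids with this property directly. In rank at least five, the tips of the contractions pair the elements into legs. Rank four accounts for most of the case analysis in~\cite{bas25}, and we replace that analysis with a single parity distinction. If two $4$-element circuits meet in an odd number of elements, they force a spike or $P_8$. Otherwise, all $4$-element circuits are planes of $AG(3,2)$, and a count in the Fano plane forces a spike.

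Several ingredients come from earlier work. Lemma~\ref{members} is a form of the description of $\cS$ in~\cite[Proposition~3.5]{may21} and~\cite[Lemmas~2.3 and~3.1]{bas25}; we include its proof. The small obstructions used in Lemma~\ref{nonsimple} appear in~\cite[Proposition~3.8]{may21}, and large excluded minors were reduced to simple matroids in~\cite[Lemma~3.9]{may21}. Spikes are viewed through the contraction of the tip in~\cite{gn15}; see also~\cite[Proposition~3.1]{may21}. Our treatment of rank at most two and of seven-element simple matroids is close to that in~\cite{bas25}, from which we also take the way that (\ref{notriangles}) finds two triangles from one. We do not revisit the companion theorem on $3$-connected matroids that~\cite{bas25} derives from Theorem~\ref{main}.

Section~\ref{prelim} collects the facts about spikes that we need, and Section~\ref{proof} proves Theorem~\ref{main}. For undefined terms, see Oxley~\cite{ox11}.

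\section{Preliminaries}
\label{prelim}

The class $\cS$ is closed under duality~\cite[Proposition~3.4]{may21}. The only other fact about spikes that we quote is the standard description of their circuits~\cite[Section~1.5]{ox11}.

\begin{lemma}
\label{circuits}
The circuits of a tipped spike with tip $t$ and legs $L_1,\ldots,L_r$ are the sets $L_i\cup\{t\}$, the sets $L_i\cup L_j$ with $i\ne j$, the members of a family $\cZ$ of transversals of the legs, and the $(r+1)$-element sets containing none of these. No two members of $\cZ$ differ on exactly one leg, and every family of transversals with this property occurs.
\end{lemma}

Following~\cite{bas25}, we call the members of $\cZ$ {\em traversals}. The next lemma is also well known.

\begin{lemma}
\label{pairs}
Let $M$ have rank $r\ge 4$. If $E(M)$ has a partition into $r$ pairs such that the union of any two is a circuit and a cocircuit, then $M$ is a tipless spike.
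\end{lemma}

\begin{proof}
A circuit that is not a union of two pairs meets some pair in exactly one element. By orthogonality it meets every pair, so it is spanning or a transversal. Two transversal circuits cannot differ on exactly one pair, since eliminating a common element would give a circuit that misses a pair and contains at most one pair. By Lemma~\ref{circuits}, $M$ has the same rank and non-spanning circuits as a tipless spike.
\end{proof}

Let $\cD$ be the class of minors of the matroids $2U_{m,m+1}$ with $m\ge 2$. These matroids are contractions of tipped spikes, so $\cD\subseteq\cS$. Now $2U_{m,m+1}$ is the cycle matroid of a doubled cycle, in which contracting an edge shortens the cycle and creates a loop. Hence the rank-$r$ members of $\cD$ are the spanning restrictions of the matroids $2U_{r,r+1}\oplus U_{0,n}$. Explicitly:
\begin{itemize}
\item a matroid of rank at most one is in $\cD$ if and only if it has at most four non-loop elements;
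\item a matroid of rank at least two is in $\cD$ if and only if its parallel classes have size at most two and its simplification is free or a circuit.
\end{itemize}
An {\em overloaded spike} is a tipped spike with any number, possibly zero, of elements added in parallel to the tip.

\begin{lemma}
\label{members}
A rank-$r$ matroid $M$ is in $\cS$ if and only if $M\in\cD$ or one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $r=1$ and $M$ has at most one loop;
\item $r=2$, $M$ is loopless, and outside some parallel class there are at most four elements, no three of which are mutually parallel;
\item $r\ge 3$ and $M$ is a restriction of a rank-$r$ overloaded spike.
\end{enumerate}
\end{lemma}

\begin{proof}
The members of $\cS$ are the spanning restrictions of the matroids obtained from tipped spikes by contracting non-loop elements one at a time. If we ever contract an element of the parallel class $T$ of the tip, the result is in $\cD$. So consider contracting an element $e$ of a leg $\{e,f\}$ in an overloaded spike $\Phi$. This adds $f$ to $T$.

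If $r(\Phi)\ge 4$, then, by Lemma~\ref{circuits}, $\Phi/e$ is an overloaded spike on the other legs, with a traversal $Z-\{e\}$ for each traversal $Z$ of $\Phi$ containing $e$. Conversely, every overloaded spike with $|T|\ge 2$ arises in this way: remove an element $f$ from $T$, create a leg $\{e,f\}$, and add $e$ to every traversal. This gives (iii).

If $r(\Phi)=3$, then $\Phi/e$ is loopless, and its four elements outside $T\cup\{f\}$ include zero, one, or two disjoint parallel pairs, one for each traversal containing $e$. All three possibilities occur, giving (ii). Contracting one of these four elements leaves zero or one loops, giving (i).
\end{proof}

The last lemma of this section recognises a member of $\cS$ from a single contraction.

\begin{lemma}
\label{tip}
Let $M$ be a loopless matroid of rank $r\ge 3$, and let $t\in E(M)$. If $M/t\in\cD$ and every parallel pair of $M$ lies in $\cl(\{t\})$, then $M\in\cS$.
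\end{lemma}

\begin{proof}
Delete the elements parallel to $t$ to obtain a simple matroid $N$. If $\si(N/t)$ is free, replace $N$ by its free extension. Now $\si(N/t)\cong U_{r-1,r}$, and each of the $r$ lines through $t$ has two or three elements. Freely adding an element to each of these lines that has only two produces a tipped spike. Thus $M$ satisfies Lemma~\ref{members}(iii).
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proof}

Let $\cX$ consist of the matroids listed in Theorem~\ref{main} and their duals, up to isomorphism. In particular, $\cX$ contains $U_{2,4}\oplus U_{1,1}$ and $U_{2,3}\oplus U_{1,1}\oplus U_{0,1}$. We start with loops and parallel elements.

\begin{lemma}
\label{nonsimple}
Let $M$ have no minor in $\cX$. Then $M\in\cD$ if either
\begin{enumerate}[{\rm (i)}]
\item $r(M)\ge 2$ and $M$ has a loop, or
\item $r(M)\ge 3$ and $M$ has two distinct non-trivial parallel classes.
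\end{enumerate}
\end{lemma}

\begin{proof}
Suppose (i) holds. Excluding $U_{1,3}\oplus U_{1,1}\oplus U_{0,1}$ shows that parallel classes have size at most two. Excluding $U_{2,3}\oplus U_{1,1}\oplus U_{0,1}$ shows that every circuit of size at least three is spanning, so $\si(M)$ is uniform. Excluding $U_{2,4}\oplus U_{0,1}$ then shows that $\si(M)$ has corank at most one. Thus $M\in\cD$.

Now suppose (ii) holds. Let $P$ and $Q$ be the two classes, and choose $p\in P$ and $q\in Q$. By (i), both $M/p$ and $M/q$ are in $\cD$. Hence their parallel classes, and so those of $M$, have size at most two. Suppose $p$ is in a triangle $T$. If $q\in\cl(T)$, then $(T-\{p\})\cup Q$ contains three mutually parallel elements of $M/p$. Otherwise, $M|(T\cup P\cup Q)$ is isomorphic to $\{2\}$-$U_{2,3}\oplus U_{1,2}$. So $p$, and likewise $q$, is in no triangle.

Let $N$ be a simplification of $M$ containing $p$ and $q$. Then $N/p$ and $N/q$ are simple members of $\cD$ with the same corank as $N$. Unless $N$ is free, both are circuits. In that case $N$ has corank one and no coloops, so it is a circuit. Thus $M\in\cD$.
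\end{proof}

The next two lemmas show that the list in Theorem~\ref{main} is complete. The first works up through the ranks of a potential further excluded minor.

\begin{lemma}
\label{reduction}
Let $M$ be an excluded minor for $\cS$ that has no minor in $\cX$. Then $M/e$ is a tipped spike for all $e\in E(M)$.
\end{lemma}

\begin{proof}
Write $E=E(M)$, $r=r(M)$, and $r^*=r(M^*)$. The hypotheses also hold for $M^*$, and so does each of the following assertions.

\begin{sublemma}
\label{rank2}
$r\ge 3$.
\end{sublemma}

If $r\le 1$, then, by Lemma~\ref{members}, $M$ has at least five non-loops and two loops, so it contains $U_{1,5}\oplus U_{0,2}$. Suppose $r=2$. By Lemma~\ref{nonsimple}, $M$ is loopless. Let $P$ be a largest parallel class. As $U_{1,3}\oplus U_{1,3}$ is excluded, the other classes have size at most two. By Lemma~\ref{members}, we can therefore choose five elements outside $P$. With one element of $P$, they form $U_{2,6}$, $\{2,2\}$-$U_{2,5}$, or $\{2,2,2\}$-$U_{2,4}$, except that in the last two cases we use two elements of $P$. These cases arise when the five elements include one or two parallel pairs, respectively, and then $|P|\ge 2$ by the choice of $P$. This proves (\ref{rank2}).

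\begin{sublemma}
\label{simple}
$M$ is simple, its lines have at most three elements, and $M/t\notin\cD$ for all $t\in E$.
\end{sublemma}

By Lemma~\ref{nonsimple}, $M$ is loopless and has at most one non-trivial parallel class. If $t$ is in such a class, then $M/t\in\cD$ by Lemma~\ref{nonsimple}(i), so $M\in\cS$ by Lemma~\ref{tip}. Hence $M$ is simple. The other two claims follow from the exclusion of $U_{2,4}\oplus U_{1,1}$ and from Lemma~\ref{tip}.

\begin{sublemma}
\label{rank3}
$r\ge 4$.
\end{sublemma}

Suppose $r=3$. Each $M/e$ is a loopless rank-$2$ member of $\cS$ whose parallel classes have size at most two, so it has at most six elements by Lemma~\ref{members}. As $r^*\ge 3$, we have $|E|\in\{6,7\}$. Moreover, since $M/e\notin\cD$, every element $e$ is on at least four lines.

If $|E|=6$, it follows that no element is in two triangles. So $E$ has a partition into triples $A$ and $B$ such that no other triple is a triangle. Taking any perfect matching between $A$ and $B$ as the legs, Lemma~\ref{circuits} shows that $M$ is a tipless spike, a contradiction.

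If $|E|=7$, it follows that no element is in three triangles. Every element is in some triangle, as $U_{2,6}$ is excluded. If there are $k$ triangles and $m$ intersecting pairs of triangles, then $3k=7+m$ and $0\le m\le 7$. So $(k,m)$ is $(3,2)$ or $(4,5)$, and in both cases two triangles $A$ and $B$ are disjoint. Each remaining triangle consists of an element of $A$, an element of $B$, and the seventh element. Thus $M$ is isomorphic to $P_7^=$ or $P_7^-$. This contradiction proves (\ref{rank3}).

\begin{sublemma}
\label{notriangles}
$M$ has no triangles.
\end{sublemma}

Suppose $M$ has a triangle, and let $e$ be an element outside it. Since $M$ is simple and cosimple and $r^*\ge 4$, the matroid $M\backslash e$ is simple, of rank $r$, and has at least $r+3$ elements. By Lemma~\ref{members}, it is a restriction of a rank-$r$ tipped spike. As $r\ge 4$, the triangle contains the tip $t$. At least $r+2$ other elements of $M\backslash e$ lie on the $r$ legs, so $M\backslash e$ contains two whole legs. These lie in distinct parallel classes of $M/t$. By Lemma~\ref{nonsimple}(ii), $M/t\in\cD$, contradicting (\ref{simple}). This proves (\ref{notriangles}).

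Now each $M/e$ is simple and has corank at least four. By Lemma~\ref{members}, it is a restriction of a tipped spike of rank $r-1$, so $|E|\le 2r$. Dually, $|E|\le 2r^*$. Hence $|E|=2r$, and $M/e$ is the whole tipped spike.
\end{proof}

The second lemma is where $P_8$ appears. Label the columns of its matrix, in order, by $x,a_1,a_2,y,b_3,b_2,b_1,a_3$. The non-spanning circuits of $P_8$ are then
\begin{equation}
\label{p8}
\begin{array}{lllll}
xa_1a_2a_3, & xb_1b_2b_3, & a_1b_2a_2b_1, & a_1b_2a_3b_3, & a_2b_1a_3b_3,\\
ya_1a_2b_3, & yb_1b_2a_3, & xya_1b_1, & xya_2b_2, & xya_3b_3.
\end{array}
\end{equation}

\begin{lemma}
\label{local}
Let $M$ be a non-empty matroid such that $M/e$ and $M^*/e$ are tipped spikes for all $e\in E(M)$. Then $M$ is a tipless spike or $M\cong P_8$.
\end{lemma}

\begin{proof}
Write $E=E(M)$ and $r=r(M)$. Every $M/e$ is simple, so every circuit of $M$ has at least four elements. Also, $r\ge 4$ and $|E|=2r$. For each $e\in E$, choose a tip $e'$ of $M/e$. Then $\{e,e'\}$ lies in $r-1$ circuits of size four, one for each leg of $M/e$, and these circuits cover $E$.

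\begin{sublemma}
\label{rank5}
If $r\ge 5$, then $M$ is a tipless spike.
\end{sublemma}

By Lemma~\ref{circuits}, $e'$ is in every triangle of $M/e$, and no other element is in more than one. As $e$ is in several triangles of $M/e'$, we have $e''=e$. So the pairs $\{e,e'\}$ partition $E$, and every $4$-element circuit is a union of two of them. Thus the legs of $M/e$ are the pairs other than $\{e,e'\}$, and the union of any two pairs is a circuit. Choosing $e$ outside this union, we see that it is also a cocircuit of $M/\{e,e'\}\cong 2U_{r-2,r-1}$, and so of $M$. Now Lemma~\ref{pairs} gives (\ref{rank5}).

We may therefore assume that $r=4$ and that $M$ is not a tipless spike. Call the $4$-element circuits {\em blocks}. No $M/e$ has a $4$-element line, so every block is a hyperplane. Hence two blocks share at most two elements, and the blocks of $M^*$ are the complements of the blocks of $M$. By Lemma~\ref{pairs}, we have the following.

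\begin{sublemma}
\label{nopartition}
In every partition of $E$ into four pairs, the union of some two pairs is not a block.
\end{sublemma}

The next assertion applies equally to $M^*$.

\begin{sublemma}
\label{matching}
Let $A\cup\{x\}$ and $B\cup\{x\}$ be blocks, where $A$ and $B$ are disjoint triples, and let $y$ be the element in neither block. Then there is a perfect matching $\mu$ between $A$ and $B$ such that the other blocks containing $x$ are exactly the three sets $\{x,y,a,b\}$ with $ab\in\mu$.
\end{sublemma}

In the rank-$3$ tipped spike $M/x$, a triangle through the tip meets every triangle. So $A$ and $B$ are traversals, $y$ is the tip, and the legs match $A$ with $B$. There is no third traversal, as it would share two elements with $A$ or $B$. This proves (\ref{matching}).

\begin{sublemma}
\label{odd}
If two blocks meet in exactly one element, then $M\cong P_8$.
\end{sublemma}

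Use the notation of (\ref{matching}). Applying (\ref{matching}) to the blocks $A\cup\{y\}$ and $B\cup\{y\}$ of $M^*$ gives a second perfect matching $\mu^*$ between $A$ and $B$. On taking complements, the blocks of $M$ avoiding $y$ are exactly $A\cup\{x\}$, $B\cup\{x\}$, and the unions of two edges of $\mu^*$. By (\ref{nopartition}), $\mu\ne\mu^*$. So we may label $A$ and $B$ so that $\mu=\{a_1b_1,a_2b_2,a_3b_3\}$ and $a_1b_2\in\mu^*$.

The blocks $\{x,y,a_1,b_1\}$ and $\{a_2,a_3,b_3,b_1\}$ meet only in $b_1$, and both avoid $b_2$. By (\ref{matching}), there is a perfect matching between $\{x,y,a_1\}$ and $\{a_2,a_3,b_3\}$, each edge of which forms a block with $\{b_1,b_2\}$. As two blocks share at most two elements, the block $B\cup\{x\}$ forces $x$ to be matched with $b_3$, and the block $\{x,y,a_2,b_2\}$ prevents $y$ from being matched with $a_2$. Hence
$$\{y,b_1,b_2,a_3\}\quad\text{and}\quad\{a_1,a_2,b_1,b_2\}$$
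are blocks. The second is a union of two edges of $\mu^*$, so $\mu^*=\{a_1b_2,a_2b_1,a_3b_3\}$. Both $\mu$ and $\mu^*$ are unchanged when each $a_i$ is interchanged with $b_i$, so the same argument shows that $\{y,a_1,a_2,b_3\}$ is a block. It meets $\{y,b_1,b_2,a_3\}$ only in $y$, and so, by (\ref{matching}), exactly five blocks contain $y$. We have now found all the blocks, and they are the sets in \eqref{p8}. This proves (\ref{odd}).

It remains to obtain a contradiction when any two blocks meet in an even number of elements.

\begin{sublemma}
\label{affine}
In this case, $E$ can be identified with $GF(2)^3$ so that every block is an affine plane.
\end{sublemma}

Take $e\in E$, let $L_1=\{e,e'\}$, and let $L_2,L_3,L_4$ be the legs of $M/e$. Every block meets each of the blocks $L_1\cup L_i$ evenly, so it is a union of two of $L_1,\ldots,L_4$ or a transversal of them. Write $L_i=\{x_i,y_i\}$, choosing the labels so that $\{x_1,x_2,x_3,x_4\}$ is a block if any transversal is. Then every transversal block contains an even number of the $y_i$. Identify $x_1,\ldots,x_4$ with the four vectors whose last coordinate is zero, and $y_i$ with $x_i+(0,0,1)$. Every block now has sum zero, proving (\ref{affine}).

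Call an affine plane {\em missing} if it is not a block. The {\em direction} of an affine plane is the subspace of which it is a coset, viewed as a line of the Fano plane. For each non-zero vector $v$, applying (\ref{nopartition}) to the four pairs $\{u,u+v\}$ gives a missing plane whose direction contains $v$. So the directions of the missing planes cover all seven points of the Fano plane. But $k$ distinct lines, no three concurrent, cover only $3k-\binom{k}{2}\le 6$ points. Hence there are missing planes $H_1,H_2,H_3$ whose directions are distinct and contain a common point $v$.

Each $H_i$ is a union of two of the four pairs $\{u,u+v\}$, and any two of the $H_i$ meet. So either all three contain a common pair or all three avoid a common pair. Replacing $M$ by $M^*$ complements both the blocks and the missing planes, so we may assume the former. Then $H_1,H_2,H_3$ cover $E$ and have a common element $f$. Thus $\{f,f'\}$ lies in a missing plane, as well as in three blocks. This is impossible, since two points of $GF(2)^3$ lie in only three affine planes.
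\end{proof}

Finally, we check the list itself. Theorem~\ref{main} requires only the first paragraph of the next proof; the second shows that nothing on the list is redundant.

\begin{lemma}
\label{list}
Every member of $\cX$ is an excluded minor for $\cS$.
\end{lemma}

\begin{proof}
By duality, it suffices to consider the matroids listed in Theorem~\ref{main}. None is in $\cD$, so we test them against (i)--(iii) of Lemma~\ref{members}. The rank-$1$ matroid has two loops. Each of the rank-$2$ matroids has a loop, two parallel classes of size three, or at least five elements outside every parallel class. The matroid $\{2\}$-$U_{2,3}\oplus U_{1,2}$ has two non-trivial parallel classes. Each of $P_7^-$ and $P_7^=$ is simple with seven elements, but has no element in three triangles. As $P_8$ is simple with eight elements and no triangles, it could only be a tipless spike. It would then have three complementary pairs of $4$-element circuits, whereas \eqref{p8} has just one. So no listed matroid is in $\cS$.

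For minimality, we again use Lemma~\ref{members}. In a listed matroid of rank at most two, contracting a non-loop leaves at most one loop or at most four non-loops, and deleting an element leaves a matroid that is in $\cD$ or satisfies (i) or (ii). Every single-element contraction of a listed rank-$3$ matroid is in $\cD$ or satisfies (ii). This settles $\{2\}$-$U_{2,3}\oplus U_{1,2}$, which is self-dual. A single-element deletion of $P_7^-$ or $P_7^=$ is in $\cS$ by Lemma~\ref{tip} if two of its triangles meet, and is otherwise a tipless spike, as in the proof of (\ref{rank3}). Lastly, $P_8$ is self-dual, since the right half of its matrix is symmetric, and each of its single-element contractions is isomorphic to $P_7$~\cite{ox86}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{list}, no member of $\cS$ has a minor in $\cX$. If the converse fails, then some excluded minor $M$ for $\cS$ has no minor in $\cX$. By Lemma~\ref{reduction}, applied to $M$ and $M^*$, the hypothesis of Lemma~\ref{local} holds. So $M$ is a tipless spike or $M\cong P_8$, and both are contradictions.
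\end{proof}

\begin{thebibliography}{9}

\bibitem{bas25}
S.~Bastida, N.~Brettell, R.~Campbell, G.~Drummond, E.~Hogan, C.~Semple, and G.~Toft, The excluded minors of the class of spike minors, arXiv:2511.07570 (2025).

\bibitem{gn15}
J.~Geelen and P.~Nelson, Matroids denser than a clique, arXiv:1409.0777 (2014).

\bibitem{may21}
D.~Mayhew, M.~Newman, and G.~Whittle, Fractal classes of matroids, {\em Adv.\ in Appl.\ Math.} 126 (2021), 101995.

\bibitem{ox86}
J.~Oxley, On the matroids representable over $GF(4)$, {\em J.\ Combin.\ Theory Ser.\ B} 41 (1986), 250--252.

\bibitem{ox11}
J.~Oxley, {\em Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{ox96}
J.~Oxley, D.~Vertigan, and G.~Whittle, On inequivalent representations of matroids over finite fields, {\em J.\ Combin.\ Theory Ser.\ B} 67 (1996), 325--343.

\bibitem{sey81}
P.~D.~Seymour, Recognizing graphic matroids, {\em Combinatorica} 1 (1981), 75--78.

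\end{thebibliography}

\end{document}
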